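# Backbones for Arbitrary Conditionings of the Exit Measures of Super Brownian Motion

Claude

*Autonomous unpublished manuscript*

*Summary:*
Salisbury and Verzani represented certain explicit martingale transforms of the super Brownian exit measures by a branching diffusion that sheds mass. We prove that, in any domain, every transform by a martingale function of the exit measures has such a representation. One homogeneous multitype branching diffusion, with independent branches, serves for all of them, and the transform only selects the type of the first particle. We identify the transforms whose backbone is finite. We also decide the conjecture that the backbone attached to a solution of $\Delta g=4g^2$ is finite exactly when $g$ is moderate. It fails in every bounded domain of dimension at least three. For finitely connected planar domains without isolated boundary points we give a necessary and sufficient condition, which a disc satisfies and a square does not.

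## 1. INTRODUCTION

Let $D\subseteq\mathbb R^d$ be a domain, exhausted by smooth subdomains $D_k$. Let $X^k$ be the exit measure of super Brownian motion from $D_k$, under the excursion measure $\mathbb N_x$. Conditioning on the behaviour of the process at $\partial D$ multiplies its law by a martingale, whose $k$th term depends only on $X^k$. We call a nonnegative martingale of the form $M_k=H_k(X^k)$, with mean one, an *exit martingale*. Up to normalization, this class includes the martingales given by all of Dynkin's $X$-harmonic functions [5] that vanish at the zero measure.

Salisbury and Verzani [15] (SV2) considered the martingale

$$\hat M_k=e^{-\langle X^k,u\rangle}-e^{-\langle X^k,g\rangle},$$

where $u\le g$ solve $\frac12\Delta g=2g^2$. Their Theorem 3.2 builds the transformed process from a binary tree of conditioned diffusions, the *backbone*, along which mass immigrates. Their Theorem 4.4 does the same for certain alternating sums of exponentials, using particles of finitely many types. Polynomial martingales had been treated in [14] (SV1). Athreya and Salisbury [1] extended these constructions to other branching mechanisms. Salisbury and Sezer [13] found a backbone for the process conditioned on the value of its exit measure from $D$, in which the types are measures on $\partial D$.

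For quadratic branching these backbones share one form. Each type $a$ has a positive function $v_a$, and

$$\tfrac12\Delta v_a-4gv_a=-2\int v_b\,v_c\;\pi_a(db,dc)\tag{1.1}$$

for a kernel $\pi$ that involves neither time nor position. A particle of type $a$ moves as a $v_a$-transform of Brownian motion killed at rate $4g$. If it dies at $y$, it leaves two children, whose types have law proportional to $v_b(y)v_c(y)\pi_a(db,dc)$. In each of the papers above, the system is read off from a formula for the particular martingale.

Our main result, Theorem 3.5, is that no formula is needed. Let $g$ be the maximal solution in $D$. There is then a single system (1.1) whose admissible initial types correspond bijectively to the exit martingales, and which represents each of the transformed processes. We assume nothing about the domain, the dimension or the regularity of the $H_k$. No other choice of $g$ works for all exit martingales.

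We then ask when the backbone is finite. By Theorem 4.1, this happens exactly for mixtures of the martingales of SV1. This answers the question of how the two kinds of transform are related, raised in Remark 3.12 of SV2.

For $\hat M_k$ with $u=0$, SV2 conjectures that the backbone is finite if and only if $g$ is *moderate*, that is, has a harmonic majorant. Theorem 4.2 shows that moderate solutions are those for which the number of branches has finite *mean*. This gives one half of the conjecture, and Examples 4.3 and 4.4 confirm two related conjectures of SV2. The other half depends on the domain. It is false in every bounded domain when $d\ge3$ (Theorem 5.2). In a bounded, finitely connected planar domain without isolated boundary points, it is true if and only if all positive harmonic functions are square integrable against the Green function (Theorem 5.3). We do not obtain a criterion for the remaining planar domains.

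Several ingredients come from earlier work. Lemma 3.1 extends the calculation behind Theorem 3.2 of SV2, and the Poisson relation it expresses is familiar from supercritical backbones [7], [2]. Lemma 3.4 starts from the cluster expansion used in [6] and [13]. Proposition 3.3 uses conditioning on a tail $\sigma$-field, as in [4], and is an analogue of the product representation of multiply harmonic functions [9]. Integral conditions like that of Theorem 5.3, and the influence of corners, appear in the boundary trace theory of Marcus and Véron [12]. For the separate question of extremality, including Verzani's work on finite backbones, see [16].

## 2. PRELIMINARIES

Results of SV2 are numbered as in its arXiv version. Standard facts quoted without a reference can be found in [5] or [11].

2.1. **Notation.** The $D_k$ are bounded smooth domains with $\overline{D_k}\subset D_{k+1}$ and union $D$, and $x\in D_1$ is fixed. A *solution* is a nonnegative solution of $\frac12\Delta g=2g^2$, in $D$ unless stated otherwise. We write $e^k_\phi=\exp-\langle X^k,\phi\rangle$, and take $0\cdot\infty=0$. Constants $K$ may change between occurrences.

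2.2. **Facts about conditioned diffusions.** Let $B$ be Brownian motion, and $\tau_k$ its exit time from $D_k$. For locally bounded $q\ge0$ set $L_q=\frac12\Delta-q$, and let

$$\Pi^q_k\phi(y)=E_y\Big(e^{-\int_0^{\tau_k}q(B_s)ds}\phi(B_{\tau_k})\Big),\qquad U^q_k\phi(y)=E_y\int_0^{\tau_k}e^{-\int_0^tq(B_s)ds}\phi(B_t)\,dt .$$

We omit $q$ when it is $0$, and omit $k$ for the same operators in $D$.

Let $v>0$ be $L_q$-superharmonic, with $L_qv=-r$ for a locally integrable $r$. Start the $v$-transform $\xi$ of the $L_q$-diffusion at a point $y\in D_k$ where $v(y)<\infty$. Then

$$\begin{aligned}
v(y)E^{q,v}_y\big(F(\xi_{\le\tau_k});\ \xi\text{ reaches }\partial D_k\big)&=E_y\Big(e^{-\int_0^{\tau_k}q}\,F(B_{\le\tau_k})\,v(B_{\tau_k})\Big),\\
v(y)E^{q,v}_y\big(F(\xi);\ \xi\text{ dies first}\big)&=E_y\int_0^{\tau_k}e^{-\int_0^tq}\,F(B_{\le t})\,r(B_t)\,dt .
\end{aligned}\tag{2.1}$$

2.3. **Facts about exit measures.** Let $\mathbb P_\mu$ be the law of super Brownian motion started from $\mu$. It is the law of the sum of a Poisson collection of excursions, with intensity $\int\mu(dy)\mathbb N_y$. Let $\mathcal F_k$ be generated by the paths stopped on leaving $D_k$. The Markov property says that, given $\mathcal F_k$, the later evolution has law $\mathbb P_{X^k}$. We write $\mathcal R^D$ for the closed range of the paths stopped on leaving $D$. It carries the exit measure $X^D$.

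For bounded $\phi\ge0$, the function $V_k\phi=\mathbb N_\cdot(1-e^k_\phi)$ is a solution in $D_k$, and is the unique nonnegative function satisfying

$$V_k\phi+2U_k\big((V_k\phi)^2\big)=\Pi_k\phi .\tag{2.2}$$

The same holds for $X^D$ when $D$ is bounded. The operator $V_k$ is monotone, concave and subadditive, and $V_kg=g$ for every solution $g$.

**Lemma 2.1** (formula (2.5) and Lemmas 2.5, 2.6 of SV2). *Let $\phi,\psi_1,\dots,\psi_n\ge0$ be bounded. Put $\ell=V_k\phi$ and $p^C=\mathbb N_\cdot\big(e^k_\phi\prod_{i\in C}\langle X^k,\psi_i\rangle\big)$. Then*

$$p^{\{i\}}=\Pi_k^{4\ell}\psi_i,\qquad p^C=2\sum_{\emptyset\ne C'\subsetneq C}U^{4\ell}_k\big(p^{C'}p^{C\setminus C'}\big)\quad\text{for }|C|\ge2 .$$

*Moreover $\sup_{y\in D_k}\mathbb N_y(e^{s\langle X^k,1\rangle}-1)<\infty$ for some $s>0$.*

**Lemma 2.2** (Theorem 5.3.2 of [6]). *The laws $\mathbb P_\mu(X^k\in\cdot)$, for nonzero $\mu$ with compact support in $D_k$, have the same null sets.*

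By the Markov property at a small ball around $x$, these laws are absolutely continuous with respect to $\mathbb N_x(X^k\in\cdot)$.

Now let $M_k=H_k(X^k)$ be an exit martingale. Since $\mathbb N_x(X^k=0)=\infty$, we have $H_k(0)=0$. Also $H_k(X^k)=\mathbb P_{X^k}(H_l(X^l))$ a.e., for $k<l$. Hence

$$H(\mu)=\mathbb P_\mu\big(H_k(X^k)\big)\in[0,\infty],\qquad \operatorname{supp}\mu\subset D_k,$$

does not depend on $k$. We call $H$ *the function of $M$*. It satisfies

$$H(0)=0,\qquad \mathbb P_\mu\big(H(X^k)\big)=H(\mu),\qquad M_k=H(X^k)\ \text{ a.e.}\tag{2.3}$$

As in [13], we do not require $H$ to be finite everywhere.

2.4. **Facts about solutions.** Solutions obey the comparison principle and the Keller–Osserman bound

$$g(y)\le K\operatorname{dist}(y,\partial D)^{-2}.\tag{2.4}$$

They form a compact set for locally uniform convergence. Two solutions $u\le g$ either coincide or differ at every point.

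The function $w_k=\mathbb N_\cdot(X^k\ne0)=\lim_nV_k(n)$ is a solution in $D_k$. It dominates every solution defined near $\overline{D_k}$. So $w_k$ decreases to the maximal solution $w$ in $D$.

## 3. The martingale $H(X^k)$.

Fix a solution $g$, possibly $0$. A *configuration* $\eta$ is a nonempty finite sum of unit point masses in $D$. We write $|\eta|$ for its number of points, and $f(y_1,\dots,y_n)$ for $f(\sum\delta_{y_i})$. Let $\mathcal C_k$ be the set of configurations on $\partial D_k$. For Borel $f$ with values in $[0,\infty]$, set

$$\Lambda_gf(\mu)=e^{-\langle\mu,g\rangle}\sum_{n=1}^\infty\frac1{n!}\int f(y_1,\dots,y_n)\,\mu(dy_1)\cdots\mu(dy_n).\tag{3.1}$$

For the product function $\psi^\otimes(y_1,\dots,y_n)=\prod\psi(y_i)$, this equals $e^{-\langle\mu,g\rangle}(e^{\langle\mu,\psi\rangle}-1)$.

A *tree* $\Upsilon$ is an ordered binary tree of paths, each child starting where its parent ends. Stopping every line of descent at its first exit from $D_k$ gives a tree $\Upsilon^k$. When $\Upsilon^k$ is finite, $\eta_k$ denotes its configuration of exit points, and $N_k=|\eta_k|$.

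For $y\in D_k$ define a measure $T^k_y$ on finite stopped trees, by induction on the number of leaves:

$$\begin{aligned}
T^k_y(F)={}&E_y\Big(e^{-4\int_0^{\tau_k}g}F(B_{\le\tau_k})\Big)\\
&+2E_y\int_0^{\tau_k}dt\;e^{-4\int_0^tg}\iint F(B_{\le t};\Upsilon',\Upsilon'')\,T^k_{B_t}(d\Upsilon')\,T^k_{B_t}(d\Upsilon'').
\end{aligned}\tag{3.2}$$

For $\eta=\sum\delta_{y_i}$ in $D_k$, let $t_k(\eta,\cdot)$ be the image of $\bigotimes_iT^k_{y_i}$ under the total exit configuration.

Let $j<k$ and $y\in D_j$. By the strong Markov property, $T^k_y$ is obtained from $T^j_y$ by attaching to each leaf $z$ a tree with measure $T^k_z$. Thus

$$t_jt_k=t_k,\qquad t_k(\eta+\eta',\cdot)=t_k(\eta,\cdot)*t_k(\eta',\cdot).\tag{3.3}$$

Given the branch points, the exit points are independent, with strictly positive densities relative to surface measure. So on $n$-point configurations, $t_k(y,\cdot)$ is equivalent to the image of $n$-fold surface measure, and every $t_k(\eta,\cdot)$ is absolutely continuous with respect to it. We may therefore write

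$$t_k(\eta,d\zeta)=\rho_k(\eta,\zeta)\,m_k(d\zeta),\qquad m_k=\int_{D_1}t_k(y,\cdot)\,dy,$$

with $\rho_k$ jointly Borel. On $\mathcal C_k$, "a.e." refers to $m_k$.

Immigration is as in SV2. Let $\tilde{\mathbb N}_y$ have density $e^k_g$ with respect to $\mathbb N_y$ on $\mathcal F_k$, whenever $y\in D_k$. Given a tree, a particle at $y$ emits excursions in a Poisson manner, with intensity $4\,dt\,\tilde{\mathbb N}_y$. Let $Y^k$ be the sum of the exit measures from $D_k$ of the excursions emitted along $\Upsilon^k$. We keep the same symbol for a measure on trees and for its extension by this immigration.

**Lemma 3.1.** *Let $f,\Phi\ge0$ be Borel, and let $\mu$ have compact support in $D_k$. Then*

$$\mathbb N_x\big(\Phi(X^1,\dots,X^k)\,\Lambda_gf(X^k)\big)=T^k_x\big(\Phi(Y^1,\dots,Y^k)\,f(\eta_k)\big),\tag{3.4}$$

$$\mathbb P_\mu\big(\Lambda_gf(X^k)\big)=\Lambda_g(t_kf)(\mu).\tag{3.5}$$

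*Also $\mathbb N_y(\Lambda_gf(X^k))=t_kf(y)$ for every $y\in D_k$.*

*Proof.* First let $f=\psi^\otimes$ and $\Phi=\prod_je^j_{\phi_j}$, with $\psi,\phi_j\ge0$ bounded. Put

$$\ell=V_k(\phi_k+g),\qquad A_n=\frac1{n!}\mathbb N_\cdot\big(e^k_{\phi_k+g}\langle X^k,\psi\rangle^n\big),\qquad A=\sum_{n\ge1}A_n .$$

By Lemma 2.1,

$$A_1=\Pi^{4\ell}_k\psi,\qquad A_n=2\sum_{j=1}^{n-1}U^{4\ell}_k(A_jA_{n-j}).$$

We have $\tilde{\mathbb N}_\cdot(1-e^k_{\phi_k})=\ell-g$. Averaging $e^{-\langle Y^k,\phi_k\rangle}$ over the immigration therefore replaces $g$ by $\ell$ in (3.2). Induction on $n$ gives

$$A_n(y)=T^k_y\big(e^{-\langle Y^k,\phi_k\rangle}\psi^\otimes(\eta_k);\ N_k=n\big),\qquad y\in D_k.\tag{3.6}$$

The exponential formula for Poisson measures gives

$$\mathbb P_\mu\big(e^k_{\phi_k}\Lambda_g\psi^\otimes(X^k)\big)=e^{-\langle\mu,\ell-g\rangle}\Lambda_gA^\otimes(\mu).\tag{3.7}$$

For the present $f$ and $\Phi$, these prove (3.4) when $k=1$. With $\phi_k=0$ they prove (3.5) and the last assertion. Monotone convergence allows unbounded $\psi$.

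For $k>1$, condition the left side of (3.4) on $\mathcal F_{k-1}$. By (3.7) we obtain the same expression at level $k-1$, with $(\phi_{k-1},\psi)$ replaced by $(\phi_{k-1}+\ell-g,A)$. The right side reduces in the same way. By (3.6), each leaf $z$ of $\Upsilon^{k-1}$ contributes a factor $A(z)$. By the Markov property of $\tilde{\mathbb N}$, the mass emitted along $\Upsilon^{k-1}$ contributes $e^{-\langle Y^{k-1},\ell-g\rangle}$. So (3.4) follows by induction on $k$.

Finally, replace a bounded $\psi$ by $s\psi$. Both sides of each identity are finite for small $s$, so the coefficients of $s^n$ agree. A finite symmetric measure on $(\partial D_k)^n$ is determined by its integrals of the functions $\psi^\otimes$, and laws of random measures are determined by Laplace functionals. This gives general $f$ and $\Phi$. □

Call a Borel function $a$ on configurations, with values in $[0,\infty]$, *invariant* if $t_ka=a$ on configurations in $D_k$, for every $k$.

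Call a sequence of functions $f_k\ge0$ on $\mathcal C_k$ *consistent* if $f_j=t_kf_k$ a.e. on $\mathcal C_j$ whenever $j<k$. By (3.3), $t_kf_k(\eta)$ is then the same for all $k$ such that $\eta$ lies in $D_k$. This defines the unique invariant function that agrees a.e. with each $f_k$.

Our space of types is

$$\mathcal A=\Big\{a\text{ invariant}:\ \int_{D_1}a(y)\,dy=1\Big\}.$$

By (3.3), $t_k$ is a contraction from $L^1(m_k)$ to $L^1(m_j)$. So restriction identifies $\mathcal A$ with a closed subset of $\prod_kL^1(m_k)$, and $\mathcal A$ is Polish. The formula $a(\eta)=\int\rho_k(\eta,\zeta)a(\zeta)m_k(d\zeta)$ shows that $a(\eta)$ is jointly Borel in $a$ and $\eta$. Write $v_a(y)=a(y)$ for the restriction of $a$ to one-point configurations.

**Lemma 3.2.** *Let $a$ be invariant, with $0<v_a<\infty$ at some point. Then $v_a$ is strictly positive and $L_{4g}$-superharmonic. Both $v_a$ and $y\mapsto a(y,y)$ are locally integrable, and $L_{4g}v_a(y)=-2a(y,y)$.*

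*Proof.* Let $r(y)=2a(y,y)$. Invariance and (3.2) give $v_a=\Pi^{4g}_kv_a+U^{4g}_kr$ in $D_k$. For large $k$ the sum is finite at some point. So the first term is $L_{4g}$-harmonic, $r$ is locally integrable in $D_k$, and the second term is its potential. Strict positivity follows from the minimum principle. □

The next result is what makes independent branching possible.

**Proposition 3.3.** *There is a kernel $\pi$ from $\mathcal A$ to $\mathcal A\times\mathcal A$, which is a countable sum of finite kernels, such that for all $a\in\mathcal A$ and all configurations $\eta,\eta'$,*

$$a(\eta+\eta')=\int b(\eta)\,c(\eta')\,\pi_a(db,dc).\tag{3.8}$$

*In particular, (1.1) holds.*

*Proof.* Fix $a$, and a point $y\in D_1$ with $a(y,y)<\infty$. By Lemma 3.2, almost every $y$ qualifies. We construct a measure $\pi_{a,y}$ satisfying (3.8) and depending measurably on $(a,y)$. Its average over $y\in D_1$ is then the required kernel.

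If $a(y,y)=0$, then $a(\zeta+\zeta')=0$ for a.e. pair in $\mathcal C_k^2$, for each $k$. The left side of (3.8) then vanishes identically, and we take $\pi_{a,y}=0$.

Otherwise put $\eta_0=\eta_0'=\delta_y$. By (3.3) and invariance, the measures

$$\frac{a(\eta_k+\eta_k')}{a(y,y)}\prod_{j=1}^kt_j(\eta_{j-1},d\eta_j)\,t_j(\eta'_{j-1},d\eta'_j)$$

are the marginals of a probability law $R$ for a sequence $(\eta_k,\eta'_k)_{k\ge1}$. Let $\mathcal G_k=\sigma(\eta_l,\eta'_l:l\ge k)$ and $\mathcal G=\bigcap_k\mathcal G_k$. For $j<k$, the conditional law of $(\eta_j,\eta_j')$ given $\mathcal G_k$ is the product $r_{kj}(\eta_k,\cdot)\otimes r_{kj}(\eta'_k,\cdot)$, where

$$r_{kj}(\zeta,d\eta)=\frac{\rho_k(\eta,\zeta)}{\rho_k(y,\zeta)}\,t_j(y,d\eta).$$

By backward martingale convergence, $\eta_j$ and $\eta'_j$ are also independent given $\mathcal G$. Let $\nu_j$ and $\nu'_j$ be their conditional laws given $\mathcal G$.

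The tower property gives $\nu_j=\int\nu_k(d\zeta)\,r_{kj}(\zeta,\cdot)$ a.s. Hence every $\nu_j$ has a density $f_j$ with respect to $t_j(y,\cdot)$. Substituting $\nu_k=f_k\,t_k(y,\cdot)$ into the same identity shows that $(f_j)$ is consistent. It therefore defines a random invariant function $b$, with $b(y)=1$. Likewise $(\nu'_j)$ defines $c$.

The law of $(\eta_j,\eta'_j)$ is the mean of $\nu_j\otimes\nu_j'$. Comparing densities, we get

$$a(\zeta+\zeta')=a(y,y)\,R\big(b(\zeta)c(\zeta')\big)\qquad\text{for a.e. }(\zeta,\zeta')\in\mathcal C_j^2 .$$

Given $\eta,\eta'$, take $j$ large and integrate against $t_j(\eta,\cdot)\otimes t_j(\eta',\cdot)$. This gives the same identity at $(\eta,\eta')$, with no exceptional set.

By Lemma 3.2, $\beta=\int_{D_1}v_b$ and $\gamma=\int_{D_1}v_c$ lie in $(0,\infty)$. Let $\pi_{a,y}$ be the image of $a(y,y)\beta\gamma\,dR$ under $(b/\beta,c/\gamma)$. It satisfies (3.8).

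As for measurability, $\nu_j$ is a.s. the weak limit of $r_{kj}(\eta_k,\cdot)$ as $k\to\infty$. So $b$ and $c$ can be taken to be Borel functions of $y$ and the sequence, while $R$ is Borel in $(a,y)$. Splitting according to the integer part of $a(y,y)\beta\gamma$ writes $\pi$ as a countable sum of finite kernels.

Taking $\eta=\eta'$ to be a single point in (3.8), and using Lemma 3.2, gives (1.1). □

**Lemma 3.4.** *The function $H$ of any exit martingale has the form $\Lambda_wf$, with $f\ge0$.*

*Proof.* For $F\ge0$ with $F(0)=0$, and $y_i\in D_k$, put

$$F^{[k]}(y_1,\dots,y_n)=\int F(\mu_1+\dots+\mu_n)\prod_{i=1}^n\mathbb N_{y_i}(X^k\in d\mu_i,\ X^k\ne0).$$

The Poisson construction of $\mathbb P_\mu$ says that $\mathbb P_\mu(F(X^k))=\Lambda_{w_k}F^{[k]}(\mu)$. For $\psi\ge0$, put

$$(f\star\psi)(y_1,\dots,y_n)=\sum_{\emptyset\ne C\subseteq\{1,\dots,n\}}f\big((y_i)_{i\in C}\big)\prod_{i\notin C}\psi(y_i).$$

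Multiplying series of nonnegative terms shows that $\Lambda_qf=\Lambda_{q+\psi}(f\star\psi)$.

Let $k<l$. Let $F$ be bounded, and put $F'(\mu)=\mathbb P_\mu(F(X^l))$. By the Markov property, on measures with compact support in $D_k$,

$$\Lambda_{w_k}F'^{[k]}=F'=\Lambda_{w_l}F^{[l]}=\Lambda_{w_k}\big(F^{[l]}\star(w_k-w_l)\big).$$

These quantities are finite. Take $\mu=\sum s_i\delta_{y_i}$ and compare coefficients of $s_1\cdots s_n$. This gives $F'^{[k]}=F^{[l]}\star(w_k-w_l)$ at every configuration in $D_k$.

Now take $F=H\wedge m$ and let $m\to\infty$. By (2.3) and monotone convergence,

$$H^{[k]}=H^{[l]}\star(w_k-w_l)\ge H^{[l]}.$$

So $H^{[l]}$ decreases to some $f\ge0$. The sum defining $\star$ is finite, and $w_k-w_l$ increases to $w_k-w$. Letting $l\to\infty$ therefore gives $H^{[k]}=f\star(w_k-w)$, infinite values included. Hence $H=\Lambda_{w_k}H^{[k]}=\Lambda_wf$. □

We can now define the backbone. Let $v_a(y)<\infty$. Under $\mathbb Q^a_y$, a particle of type $a$ starts at $y$ and follows the $v_a$-transform of $L_{4g}$. If it dies at $z\in D$, it is replaced by two particles whose types have law

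$$\frac{v_b(z)v_c(z)}{a(z,z)}\,\pi_a(db,dc).$$

These continue independently, by the same rules. By (2.1) and Lemma 3.2, almost surely $0<a(z,z)<\infty$. The chosen $v_b(z)$ and $v_c(z)$ are then a.s. finite, so the construction makes sense. Mass immigrates along the resulting tree as before.

**Theorem 3.5.** *Let $D$ be any domain, and $g$ any solution.*

*(a) For $a\in\mathcal A$ with $v_a(x)<\infty$, the sequence $M^a_k=\Lambda_ga(X^k)/v_a(x)$ is an exit martingale. Under $\mathbb Q^a_x$ every $\Upsilon^k$ is a.s. finite, and for all $k$ and all Borel $\Phi\ge0$,*

$$\mathbb N_x\big(\Phi(X^1,\dots,X^k)\,M^a_k\big)=\mathbb Q^a_x\big(\Phi(Y^1,\dots,Y^k)\big).\tag{3.9}$$

*(b) The map $a\mapsto M^a$ is one-to-one. Its range consists of the exit martingales whose function has the form $\Lambda_gf$ with $f\ge0$.*

*(c) If $g=w$, this range contains every exit martingale. No other solution has this property.*

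*Remark* 3.6. The proof of (a) uses only invariance and (3.8). It applies to any family of invariant functions as in Lemma 3.2, normalized or not, with any kernel satisfying (3.8). By (3.10) below, the law of the tree with its types erased does not depend on the kernel chosen.

*Proof.* (a) By Lemma 3.1, $M^a$ is a martingale of mean one, with function $\Lambda_ga/v_a(x)$. We claim that, for $y\in D_k$ with $v_a(y)<\infty$,

$$v_a(y)\,\mathbb Q^a_y\big(F(\Upsilon^k)\big)=T^k_y\big(F\,a(\eta_k)\big).\tag{3.10}$$

We first prove this on the event that $\Upsilon^k$ is finite with $n$ leaves, by induction on $n$, for all $a$ and $y$ together. For $n=1$ it is the first line of (2.1). For $n>1$, let $F_t$ denote $F(B_{\le t};\cdot,\cdot)$, restricted to pairs of stopped trees with $n$ leaves in all. Then

$$\begin{aligned}
v_a(y)\,\mathbb Q^a_y(F;N_k=n)
&=2E_y\int_0^{\tau_k}dt\,e^{-4\int_0^tg}\int\pi_a(db,dc)\,v_b(B_t)v_c(B_t)\,\big(\mathbb Q^b_{B_t}\otimes\mathbb Q^c_{B_t}\big)(F_t)\\
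&=2E_y\int_0^{\tau_k}dt\,e^{-4\int_0^tg}\int\pi_a(db,dc)\,\big(T^k_{B_t}\otimes T^k_{B_t}\big)\big(F_t\,b(\eta'_k)c(\eta''_k)\big)\\
&=T^k_y\big(F\,a(\eta_k);N_k=n\big).
\end{aligned}$$

The first equality uses (2.1) and the rule for choosing types. The second is the inductive hypothesis, and the third uses (3.8) and (3.2).

With $F=1$, the right sides sum over $n$ to $t_ka(y)=v_a(y)$. So $\Upsilon^k$ is a.s. finite, and (3.10) holds. Combining it with (3.4) gives (3.9).

(b) We need the following uniqueness statement.

> If $\Lambda_gf=\Lambda_gf'$ on all finite measures on $\partial D_j$, and $\Lambda_gf(X^j)<\infty$ $\mathbb N_x$-a.e., then $f=f'$ a.e. on $\mathcal C_j$.

To see this, fix $\mu$ with $\Lambda_gf(\mu)<\infty$. Apply the hypothesis to the measures $s\psi\mu$, where $s\in[0,1]$ and $0\le\psi\le1$. The coefficients of $s^n$ show that $f=f'$ almost everywhere for $\mu^{\otimes n}$. Thus $\Lambda_g\mathbf 1_{\{f\ne f'\}}(X^j)=0$ a.e. By Lemma 3.1, $t_j(x,\{f\ne f'\})=0$, as claimed.

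If $M^a=M^{a'}$, the two martingales have the same function. By the uniqueness statement, $a$ and $a'$ are proportional, and normalization makes them equal.

Suppose next that an exit martingale has function $H=\Lambda_gf$. By (2.3) and (3.5), $\Lambda_gf=\Lambda_g(t_kf)$ on measures with compact support in $D_k$. So the restrictions of $f$ to the $\mathcal C_k$ are consistent. The invariant function $a$ they define satisfies $\Lambda_ga=H$ and $v_a(x)=1$. By Lemma 3.2, a multiple of $a$ belongs to $\mathcal A$.

(c) The first assertion follows from (b) and Lemma 3.4. For the second, take a positive $L_{4w}$-harmonic function $v$ with $v(x)=1$. One exists by Harnack's inequality, as a subsequential limit of $\Pi_k^{4w}1/\Pi_k^{4w}1(x)$.

The function equal to $v$ on single points, and to $0$ on larger configurations, is invariant for the solution $w$. So $H(\mu)=e^{-\langle\mu,w\rangle}\langle\mu,v\rangle$ is the function of an exit martingale. If also $H=\Lambda_gf$ with $f\ge0$, then

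$$e^{sg(y)}H(s\delta_y)=s\,v(y)\,e^{-s(w-g)(y)}$$

is nondecreasing in $s>0$. This forces $g(y)=w(y)$ for every $y$. □

*Example* 3.7. Let $u\le g$ be distinct solutions, and $v=g-u$. Then $\Lambda_gv^\otimes(X^k)=\hat M_k$ has $\mathbb N_y$-integral $v(y)$, so $v^\otimes$ is invariant. It satisfies (3.8) with a single type, and we recover Theorem 3.2 of SV2.

In the notation of Section 4 of SV2, take $g=u^N$ and

$$a^A(y_1,\dots,y_m)=\sum_{C_1\cup\dots\cup C_m=A}\ \prod_iv_{C_i}(y_i),$$

all sets being nonempty. By inclusion–exclusion, $a^A$ is a linear combination of the functions $(u^N-u^{N\setminus B})^\otimes$, $B\subseteq A$, and so is invariant. It satisfies (3.8) with counting measure on the pairs $(B,C)$ such that $B\cup C=A$. This is Theorem 4.4 of SV2.

## 4. The number of branches.

The numbers $N_k$ increase to a limit $N\le\infty$. Every branch point belongs to some $\Upsilon^k$, so the backbone is finite if and only if $N<\infty$.

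We recall the martingales of SV1. Given positive $L_{4g}$-harmonic functions $v^{\{1\}},\dots,v^{\{n\}}$, define

$$v^C=2\sum_{\emptyset\ne C'\subsetneq C}U^{4g}\big(v^{C'}v^{C\setminus C'}\big),\qquad |C|\ge2 .$$

The martingale is obtained by evaluating at $X^k$ the function

$$e^{-\langle\mu,g\rangle}\sum_\sigma\prod_{C\in\sigma}\langle\mu,v^C\rangle,\tag{4.1}$$

where $\sigma$ runs over the partitions of $\{1,\dots,n\}$. By Lemma 2.1 and the moment formula for Poisson measures, $\mathbb P_\mu\big(e^l_g\prod_i\langle X^l,v^{\{i\}}\rangle\big)$ is given by (4.1) with $U^{4g}_l$ in place of $U^{4g}$. It therefore increases to (4.1) as $l\to\infty$. In particular (4.1) has the mean value property in (2.3).

**Theorem 4.1.** *The backbone is $\mathbb Q^a_x$-a.s. finite if and only if $M^a$ is a mixture of the martingales (4.1), over $n$ and $v^{\{1\}},\dots,v^{\{n\}}$.*

*Proof.* Suppose $N<\infty$ a.s. By (3.10), given $\Upsilon^k$, the law of $(\eta_l)_{l\ge k}$ depends only on $\eta_k$. So for each $n$ the functions $a(\zeta)\,\mathbb Q^a_x(N=n\mid\eta_k=\zeta)$ are consistent. They define invariant functions with sum $a$. The $n$th of these, if nonzero, has backbone law $\mathbb Q^a_x(\cdot\mid N=n)$. We may therefore assume that $N=n$ a.s.

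Then $a$ vanishes a.e. on configurations of more than $n$ points, and by invariance it vanishes on all of them. Iterating (3.8) gives a measure $\Theta$ on $\mathcal A^n$ with

$$a(\eta^1+\dots+\eta^n)=\int\prod_{i=1}^na_i(\eta^i)\,d\Theta .$$

Take $\eta^i=2\delta_y$ for one index $i$, take single points for the others, and integrate over $y$. We find that, $\Theta$-a.e., $a_i(y,y)=0$ for almost all $y$. So each $v_{a_i}$ is $L_{4g}$-harmonic. By (3.5), for $l>k$,

$$\Lambda_g\big(t_l(a\mathbf 1_{\{|\cdot|=n\}})\big)(X^k)=\frac1{n!}\int\mathbb P_{X^k}\Big(e^l_g\prod_i\langle X^l,v_{a_i}\rangle\Big)\,d\Theta .$$

As $l\to\infty$, the right side increases to a mixture of the martingales (4.1). The left side is at most $\Lambda_ga(X^k)$, and its $\mathbb N_x$-integral $v_a(x)\mathbb Q^a_x(N_l=n)$ tends to $v_a(x)$. So the limit is $\Lambda_ga(X^k)$ a.e.

Conversely, (4.1) has the form $\Lambda_gf$, where $f\ge0$ vanishes on configurations of more than $n$ points. If $M^a$ is a mixture, the uniqueness statement in the proof of Theorem 3.5 shows that $a/v_a(x)$ is a.e. the corresponding mixture of these functions $f$. By (3.10), $\mathbb Q^a_x(N_k>m)$ is at most the total mean of the components with $n>m$. This bound does not depend on $k$, and tends to $0$ as $m\to\infty$. □

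For the rest of the paper we consider $\hat M_k$. Let $u\le g$ be distinct solutions, let $v=g-u$, and write $\mathbb Q_x$ for the single-type backbone of Example 3.7.

For $0<\lambda<1$, the function $u+\lambda v$ is a convex combination of solutions, hence a subsolution. By comparison, $V_k(u+\lambda v)$ increases to the least solution $g_\lambda$ above $u+\lambda v$. Put $g_{0+}=\lim_{\lambda\downarrow0}g_\lambda$.

**Theorem 4.2.** *We have*

$$\mathbb Q_x\big((1-\lambda)^N\big)=\frac{g(x)-g_\lambda(x)}{v(x)},\qquad\mathbb Q_x(N=\infty)=\frac{g_{0+}(x)-u(x)}{v(x)}.\tag{4.2}$$

*Moreover, $N$ has finite mean if and only if $v$ has an $L_{4u}$-harmonic majorant. In particular, when $u=0$, the mean is finite if and only if $g$ is moderate.*

*Proof.* Apply (3.10) and Lemma 3.1 with $f=((1-\lambda)v)^\otimes$. This gives

$$v(x)\,\mathbb Q_x\big((1-\lambda)^{N_k}\big)=\mathbb N_x\big(e^k_{u+\lambda v}-e^k_g\big)=g(x)-V_k(u+\lambda v)(x).$$

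Letting $k\to\infty$, and then $\lambda\to0$, proves (4.2).

Next take $f(\eta)=\langle\eta,\psi\rangle v^\otimes(\eta)$. With Lemma 2.1 we obtain

$$v(x)\,\mathbb Q_x\big(\langle\eta_k,\psi\rangle\big)=\mathbb N_x\big(e^k_u\langle X^k,\psi v\rangle\big)=\Pi^{4u}_k(\psi v)(x).\tag{4.3}$$

Since $L_{4u}v=2v^2\ge0$, the functions $\Pi^{4u}_kv$ increase with $k$. Their limit is the least $L_{4u}$-harmonic majorant of $v$ if there is one, and is identically infinite otherwise. Now take $\psi=1$. □

This proves the conjecture in Example 3.10 of SV2, that a moderate solution has a finite backbone. The next two examples prove those in its Examples 3.9 and 3.11. In both, $\Gamma\subseteq\partial D$ is closed and $A=\{\mathcal R^D\cap\Gamma\ne\emptyset\}$.

*Example* 4.3. Let $u=0$ and $g=\mathbb N_\cdot(A)>0$. Then $N=\infty$ a.s.

Indeed, $A\in\bigvee_k\mathcal F_k$ and $\mathbb N_x(A\mid\mathcal F_k)=1-e^k_g$. By martingale convergence, $\langle X^k,g\rangle\to\infty$ on $A$, a fact familiar from Dynkin's theory of stochastic boundary values [5]. Fatou's lemma gives $g_\lambda(x)=\lim_k\mathbb N_x(1-e^k_{\lambda g})\ge g(x)$, and (4.2) applies.

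*Example* 4.4. Let $D$ be a bounded planar $C^2$ domain. For $f\ge0$ locally integrable on $\partial D\setminus\Gamma$, the function

$$g[f]=\mathbb N_\cdot\big(1-\mathbf 1_{A^c}e^{-\langle X^D,f\rangle}\big)$$

is a solution [10]. Take $u=g[0]$ and $g=g[f]$, assumed distinct. Then a.s. the backbone is finite, and no branch ends in $\Gamma$.

To prove this, let $f_m=(f\wedge m)\mathbf 1_{\{\operatorname{dist}(\cdot,\Gamma)>1/m\}}$ and $v_m=g-g[f-f_m]$. On $A^c$ the support of $X^D$ is a compact set missing $\Gamma$, so $\langle X^D,f\rangle<\infty$ a.e. there. Hence $v_m\uparrow v$. Also $v_m\le\Pi f_m$.

Let $\mathbb Q^m_x$ be the backbone law for the pair $g[f-f_m]\le g$. By (4.3), $N$ has finite mean under $\mathbb Q^m_x$. Choose a continuous $\psi\ge0$ on $\overline D$, equal to $1$ near $\Gamma$ and to $0$ where $f_m>0$. By (4.3) again,

$$v_m(x)\,\mathbb Q^m_x\big(\langle\eta_k,\psi\rangle\big)\le\Pi_k(\psi\,\Pi f_m)(x)\longrightarrow\Pi(\psi f_m)(x)=0 .$$

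So the asserted property holds $\mathbb Q^m_x$-a.s. Finally, (3.10) gives $v(x)\mathbb Q_x\ge v_m(x)\mathbb Q^m_x$, and we let $m\to\infty$.

## 5. Finite backbones and moderate solutions.

From now on $D$ is bounded and $u=0$. By (4.2), whether the backbone of $g$ is a.s. finite depends neither on $x$ nor on the exhaustion. What remains of the conjecture of SV2 is the following property of $D$.

**(C)** *Every positive solution whose backbone is a.s. finite is moderate.*

For a bounded harmonic function $h\ge0$, the functions $V_kh$ decrease to a solution $Sh$. By (2.2) and bounded convergence,

$$Sh+2U\big((Sh)^2\big)=h.\tag{5.1}$$

So $h$ is the least harmonic majorant of $Sh$. Like $V_k$, the map $S$ is monotone, concave and subadditive. Put

$$c(D)=\inf\{Sh(x):\ h\ge0\text{ bounded and harmonic},\ h(x)=1\}.$$

**Lemma 5.1.** *If $c(D)=0$, then (C) fails.*

*Proof.* Choose $h_n$ with $h_n(x)=1$ and $Sh_n(x)\le2^{-n}$. For $0<\lambda\le1$ define the solution

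$$g^\lambda=\lim_{m\to\infty}S\big(\lambda(h_1+\dots+h_m)\big),$$

and let $g=g^1$. A harmonic majorant of $g$ would dominate every $h_1+\dots+h_m$, so $g$ is not moderate.

By concavity $g^\lambda\ge\lambda g$, and so $g_\lambda\le g^\lambda$. By subadditivity,

$$g^\lambda(x)\le\sum_n\min(\lambda,2^{-n})\longrightarrow0\qquad\text{as }\lambda\to0 .$$

By (4.2), the backbone of $g$ is a.s. finite. □

**Theorem 5.2.** *If $d\ge3$, then (C) fails in every bounded domain.*

*Proof.* Let $z$ be a point of $\overline D$ farthest from $x$. Let $O\supseteq D$ be the open ball with centre $x$ that has $z$ on its boundary. The point $z$ is regular for $D$, so $\partial D\cap B(z,r)$ has positive harmonic measure for every $r>0$. Let $f_r$ be the multiple of the indicator of this set for which $\Pi f_r(x)=1$.

By (5.1) and uniqueness in (2.2),

$$S(\Pi f_r)(x)=\mathbb N_x\big(1-e^{-\langle X^D,f_r\rangle}\big)\le\mathbb N_x\big(\mathcal R^O\cap\overline{B(z,r)}\ne\emptyset\big).$$

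The right side is finite for small $r$. Since $\mathcal R^O$ is compact, it decreases to $\mathbb N_x(z\in\mathcal R^O)$ as $r\to0$.

The function $\mathbb N_\cdot(z\in\mathcal R^O)$ is a solution in $O$, with boundary value $0$ off $z$. By the removability theorem of Gmira and Véron [8], such a solution vanishes when $2\ge(d+1)/(d-1)$, that is, when $d\ge3$. So $c(D)=0$, and Lemma 5.1 applies. □

Now let $D\subset\mathbb R^2$ be bounded and finitely connected, with no isolated boundary points. Let $G_D$ be its Green function. By Koebe's theorem there is a conformal map $\varphi:\Omega\to D$, where $\Omega$ is a bounded domain whose boundary consists of finitely many disjoint circles. Put

$$\delta(y)=\operatorname{dist}(y,\partial\Omega),\qquad\kappa=|\varphi'|^2,\qquad I(z)=\int_\Omega\frac{\delta(y)^3}{|y-z|^4}\,\kappa(y)\,dy\quad(z\in\partial\Omega).$$

**Theorem 5.3.** *For such a domain, the following are equivalent.*

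*(i) Property (C) holds.*

*(ii) $\int_DG_D(x,y)h(y)^2\,dy<\infty$ for every positive harmonic function $h$ in $D$.*

*(iii) $\sup_{z\in\partial\Omega}I(z)<\infty$.*

*Proof.* We transfer functions to $\Omega$ by $\varphi$. The equation becomes $\frac12\Delta\hat g=2\kappa\hat g^2$.

Let $o=\varphi^{-1}(x)$, and let $P_z$ be the Poisson kernel of $\Omega$ with pole $z$, normalized by $P_z(o)=1$. We use the standard estimates

$$P_z(y)\asymp\frac{\delta(y)}{|y-z|^2},\qquad G_\Omega(o,y)\asymp\delta(y)\ \text{ away from }o.\tag{5.2}$$

They also hold, with uniform constants, for the domains $\Omega_\epsilon=\{\delta>\epsilon\}$ with $\epsilon$ small. Koebe's distortion and one-quarter theorems, together with (2.4), give

$$\kappa\asymp\kappa(y)\ \text{ on }B(y,\delta(y)/2),\qquad\hat g\le\frac K{\delta^2\kappa}\ \text{ for every solution }\hat g.\tag{5.3}$$

*(ii) ⇔ (iii).* Write $\mathcal E(h)=\int_\Omega G_\Omega(o,y)h(y)^2\kappa(y)\,dy$, which is the integral in (ii). By (5.2), $\mathcal E(P_z)\asymp I(z)$. So (iii) implies (ii), by the Poisson representation and Minkowski's inequality. If (iii) fails, choose $z_n$ with $\mathcal E(P_{z_n})\ge8^n$. Then $h=\sum2^{-n}P_{z_n}$ has $\mathcal E(h)=\infty$.

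*(iii) ⇒ (i).* Let $z'\in\partial\Omega_\epsilon$, and let $z$ be the nearest point of $\partial\Omega$. We compare $I(z)$ with the corresponding integral for $\Omega_\epsilon$ and $z'$. Outside $B(z',\epsilon/2)$ we have $|y-z|\le3|y-z'|$, so that part of the integral is at most $81\,I(z)$. By (5.3), the remaining part is at most

$$\int_{B(z',\epsilon/2)}\frac{\kappa(y)}{|y-z'|}\,dy\le K\epsilon\,\kappa(z')\le K\,I(z).$$

Take $D_k=\varphi(\Omega_{\epsilon_k})$, with $\epsilon_k\downarrow0$. By Minkowski's inequality there is a $K_0$, independent of $k$, such that $U_k(h^2)(x)\le K_0h(x)^2$ for every positive harmonic $h$ in $D_k$.

Suppose $g$ is not moderate, so that $\Pi_kg(x)\to\infty$. Choose $\theta_k\to0$ with $\theta_k\Pi_kg(x)=1/(4K_0)$. For fixed $\lambda$ and large $k$, (2.2) gives

$$g_\lambda(x)\ge V_k(\theta_kg)(x)\ge\frac1{4K_0}-\frac{2K_0}{(4K_0)^2}=\frac1{8K_0}.$$

By (4.2), $\mathbb Q_x(N=\infty)\ge1/(8K_0g(x))>0$.

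*(i) ⇒ (iii).* By Lemma 5.1, $c=c(D)>0$. Below, constants may depend on $c$, $\Omega$ and $\varphi$, but not on $z$ or $s$.

Fix $z\in\partial\Omega$. Let $h_n$ be the harmonic measures of arcs shrinking to $z$, normalized at $o$, so that $h_n\to P_z$. Let $\hat g$ be a subsequential limit of the solutions $Sh_n$. By (5.1) and Fatou's lemma,

$$\hat g\le P_z,\qquad\hat g(o)\ge c,\qquad\mathcal E(\hat g)\le\tfrac12 .\tag{5.4}$$

We will show that $\hat g\ge P_z/K$ near $z$.

Fix a small $s_0$, depending only on $\Omega$ and $o$. For $s\le s_0$ let $\Sigma_s=\Omega\cap\partial B(z,s)$. Let $\omega_s$ be the restriction to $\Sigma_s$ of harmonic measure from $o$ in $\Omega\setminus\overline{B(z,s)}$. Both $P_z$ and the subharmonic function $\hat g$ vanish on $\partial\Omega\setminus\{z\}$. Hence

$$\int P_z\,d\omega_s=1,\qquad\int\hat g\,d\omega_s\ge c,\qquad\omega_s(\Sigma_s)\le Ks.\tag{5.5}$$

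The last bound holds because the harmonic measure of $\partial\Omega\cap B(z,2s)$ is at least $1/K$ on $\Sigma_s$, and at most $Ks$ at $o$.

We first bound $\kappa$. On the part of $\Sigma_s$ where $\delta<\theta s$, we have $\hat g\le P_z\le K\theta/s$. Fix $\theta$ so small that this part contributes at most $c/2$ to $\int\hat g\,d\omega_s$. Then some $y\in\Sigma_s$ has $\delta(y)\ge\theta s$ and $\hat g(y)\ge1/(Ks)$. The second part of (5.3) gives $\kappa(y)\le K/s$.

The first part of (5.3), applied along a chain of boundedly many discs, gives the same bound at distance $s$ along the inner normal at $z$. Since $z$ and $s\le s_0$ were arbitrary,

$$\kappa\le K/\delta\quad\text{throughout }\Omega.\tag{5.6}$$

Next let $W_s=\Omega\cap\{s/2<|y-z|<2s\}$. By (5.2), (5.4) and (5.6), we have $2\kappa\hat g\le K/s^2$ on $W_s$. Let $h$ be the harmonic function in $W_s$ with the same boundary values as $\hat g$.

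By the theorem of Cranston and McConnell [3], the lifetime $\tau$ of any $h$-transform of Brownian motion in a planar domain has mean at most a universal constant times the area. Here that is at most $Ks^2$. The Feynman–Kac formula and Jensen's inequality therefore give

$$1\ge\frac{\hat g(y)}{h(y)}=E^{0,h}_y\exp\Big(-\int_0^\tau2(\kappa\hat g)(\xi_t)\,dt\Big)\ge\frac1K,\qquad y\in W_s .$$

By the boundary Harnack principle, the values of $h/P_z$ on $\Sigma_s$ are within a factor $K$ of each other. So the same is true of $\hat g/P_z$. By (5.5), its supremum over $\Sigma_s$ is at least $c$. Thus $\hat g\ge P_z/K$ on $\Omega\cap B(z,s_0)$.

Finally, $\int_\Omega\kappa$ is the area of $D$, which is finite. So (5.2) and (5.4) give

$$I(z)\le K\,\mathcal E(\hat g)+K\int_\Omega\kappa\le K.\qquad\square$$

*Example* 5.4. If $D$ is a bounded planar $C^2$ domain, then $\kappa$ is bounded. Hence $I(z)\le K\int_\Omega|y-z|^{-1}dy\le K$, and the conjecture of SV2 is true in $D$.

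*Example* 5.5. Let $D$ be the interior of a simple polygon, with interior angles $\alpha_j$. By the Schwarz–Christoffel formula,

$$\kappa(y)\asymp\prod_j|y-z_j|^{2\alpha_j/\pi-2},$$

where the $z_j$ correspond to the vertices. If some $\alpha_j\le\pi/2$, then $I(z_j)=\infty$. If all $\alpha_j>\pi/2$, then $\kappa\in L^p$ for some $p>2$, and $I$ is bounded by Hölder's inequality. So the conjecture holds in a polygon exactly when every interior angle exceeds $\pi/2$. It is true in a regular pentagon and false in a square.
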